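\documentclass[a4paper, 11pt]{amsart}
\title[Weak Lefschetz property in height four]
{On the weak Lefschetz property for complete intersections of height four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}

\begin{document}

\begin{abstract}
Let $A$ be an Artinian complete intersection of four forms of degree $d$
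in characteristic zero.
It is conjectured that a general linear form maps $A_{t-1}$
injectively to $A_t$ for all $t \leq 2d-2$.
We prove this for $t<(9d-8)/5$,
extending the known range $t<(3d+1)/2$.
The proof combines a bound on the second Chern character
of subsheaves of the syzygy bundle
with the differentiation of syzygies along a moving plane.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
A graded Artinian algebra $A$ has the {\it weak Lefschetz property} (WLP)
if, for a general linear form $\ell$, the map
\begin{equation} \label{eq:mult}
\times \ell \colon A_{t-1} \to A_t
\end{equation}
has maximal rank for every $t$.
A long-standing conjecture (cf. \cite{rrr91, hmnw03}) predicts that
every Artinian complete intersection in characteristic zero has this property.
For three variables it was proved in \cite{hmnw03},
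by restricting the syzygy bundle to a general line.

The next case is that of four forms of the same degree $d$ in four variables.
It includes the Jacobian rings of smooth surfaces in $\bP^3$.
Here the conjecture says that (\ref{eq:mult}) is injective for $t \leq 2d-2$.
Restriction to a line gives injectivity up to about $4d/3$,
and Boij--Migliore--Mir\'o-Roig--Nagel \cite{bmmn23}
proved it for $t<(3d+1)/2$.
We obtain the following range:

\begin{thm}[see Theorem \ref{thm:defect}] \label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero,
and let $A$ be the quotient of $k[x_1, \dots, x_4]$
by a regular sequence of four forms of degree $d$. Put
\[
\tau:=\max\left\{\frac{7d-4}{4}, \ \frac{9d-8}{5} \right\}.
\]
Then for a general linear form $\ell$, the map (\ref{eq:mult})
is injective for $t<\tau$ and surjective for $t>4d-3-\tau$.
\end{thm}

No genericity is assumed on the four forms.
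The number of degrees $t$ in which the conjecture is undecided
drops from about $d$ to at most $2(d+3)/5$.

\subsection{Idea of proof}
An element in the kernel of (\ref{eq:mult}) with $t<2d$
is the same as a section $s$ of $E(t)$ on a general plane $H \subset \bP^3$,
where $E$ is the syzygy bundle.
We use three facts about such sections.

(1) {\it An upper bound.}
By Gorenstein duality, the first difference of the function $h^0(E|_H(t))$
equals $d$ at $t=2d-1$, whether or not the WLP holds.
So if its second difference is at least $5$ once sections appear,
then they cannot appear much before the degree $2d-d/5$.

(2) {\it New sections in every degree.}
Differentiating $s$ with respect to $H$ produces sections of higher degree.
Up to finitely many points, they generate the restriction
of a subsheaf $G \subset E$ defined on $\bP^3$.
We show that the derivatives give a new minimal generator
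in each degree up to $2d-1$, and we bound $\ch_2(G)$ from above.
Both statements come from replacing $\ell$ with a matrix of linear forms.
The second difference is then at least one more than the rank of $G$,
apart from the first two degrees.

(3) {\it Minimal growth.}
If the second difference is minimal,
we get further information on $G$.
In rank three, the exterior products of syzygies show that
$E/G$ is supported on a divisor of degree at least $d$.
In rank two, the successive derivatives only modify the sheaf along one line.
In both cases the bound on $\ch_2(G)$ gives the required estimate.

\subsection{The remaining degrees}
We do not prove the full conjecture, nor any new value of $d$ in it.
Our argument stops at second difference $5$:
to go further one has to treat the case $\rho_j=4$
in the notation of Section \ref{sec:hilb}.
The assumption on the characteristic cannot be dropped.
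If $d$ is a power of the characteristic,
then $\ell^d=0$ modulo $(x_1^d, \dots, x_4^d)$,
and (\ref{eq:mult}) is not injective for $t=d$.

\subsection{Relation with the existing works}
The closest work is \cite{bmmn23}, which uses liaison
and the socle lemma of Huneke--Ulrich \cite{hu93}.
Besides the range $t<(3d+1)/2$,
which is the best earlier one that we know of,
it proves the WLP for $d=3, 4, 5$.
Theorem \ref{thm:main} enlarges that range for $d=7$ and for all $d \geq 9$.
For results in an arbitrary number of variables, see \cite{ar19, bm25}.
Monomial complete intersections were treated by
Stanley \cite{sta80} and Watanabe \cite{wat87},
and we use their theorem.

Differentiating along a family of linear subspaces
is the method of Grauert--M\"ulich \cite{gm75}.
For planes in $\bP^3$ it was used by Gruson--Peskine \cite{gp82}
in the lifting problem for space curves.
Writing a form as a power of a matrix of linear forms
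is the device behind the construction of Ulrich modules
on complete intersections \cite{bh89, hub91}.
The relation between matrix coefficients and subspaces that shrink
under multiplication is familiar from the theory of
noncommutative rank \cite{fr04}.
Our bound on $\ch_2$ is an inequality of the kind provided by
tilt-stability \cite{bmt14}, but we give a direct proof of it.

\subsection{Plan of the paper}
Section \ref{sec:pre} translates the problem into one on syzygies
and proves the bound on $\ch_2$.
Section \ref{sec:diff} studies the derivatives of a syzygy,
and Section \ref{sec:hilb} turns the results into numerical estimates.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\begin{NaC}
The field $k$ is algebraically closed of characteristic zero.
The following notation is fixed throughout:
\begin{itemize}
\item $R=k[x_1, \dots, x_4]$ and $A=R/(f_1, \dots, f_4)$,
where $f_1, \dots, f_4$ is a regular sequence of forms of degree $d$.
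\item $E:=\ker\left(\mcO_{\bP^3}(-d)^{4} \to \mcO_{\bP^3}\right)$
is the syzygy bundle of the $f_i$. It has rank $3$ and $c_1(E)=-4d$.
\item $K=k(y_1, \dots, y_4)$, and $\ell=\sum y_ix_i$ is the generic linear form.
A subscript $K$ denotes the extension of scalars.
\item $S=R_K/(\ell)$, and $H=\operatorname{Proj} S \cong \bP^2_K$
is the generic plane, with its natural morphism $p \colon H \to \bP^3_k$.
\item $Y^{\leq j}$ is the submodule of a graded module $Y$
generated by the elements of degree at most $j$.
\end{itemize}
\end{NaC}

\section{Preliminaries} \label{sec:pre}
\subsection{Syzygies on the generic plane}
We have $H^1(E(t))=A_t$.
The exactness of the Koszul complex of the $f_i$ gives
\begin{equation} \label{eq:koszul}
H^0(E(t))=0 \ \ (t<2d), \qquad
H^0\left((\wedge^2E)(t)\right)=0 \ \ (t<3d).
\end{equation}
Put
\[
Z:=\ker\left(S(-d)^4 \xrightarrow{(f_i)} S\right)
=\bigoplus_t H^0(H, p^*E(t)).
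\]
Given $s \in Z_t$, lift it to $\tilde{s} \in R_K^4$
and write $\sum \tilde{s}_if_i=\ell a$.
The class of $a$ in $A_{K, t-1}$ does not depend on the lift.
We denote it by $\alpha(s)$.

\begin{lem} \label{lem:duality}
For $t<2d$, the map $\alpha$ is an isomorphism from $Z_t$
to the kernel of $\ell \colon A_{K, t-1} \to A_{K, t}$.
Moreover, we have
\[
\dim Z_{2d-1}-\dim Z_{2d-2}=d.
\]
\end{lem}
\begin{proof}
By construction $\alpha$ maps $Z_t$ onto this kernel.
If $\alpha(s)=0$, then $s$ lifts to a syzygy over $R_K$,
so $s=0$ by (\ref{eq:koszul}).

The algebra $A$ is Gorenstein of socle degree $4d-4$.
Hence the maps $A_{K, 2d-3} \to A_{K, 2d-2}$
and $A_{K, 2d-2} \to A_{K, 2d-1}$ given by $\ell$ are dual to each other,
and have the same rank.
The difference in question is therefore
\[
\dim A_{2d-2}-\dim A_{2d-3}=\binom{2d}{2}-4\binom{d}{2}=d. \qedhere
\]
\end{proof}

We define
\[
e:=\min\{t \colon Z_t \neq 0\}, \qquad n:=2d-e.
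\]
By Lemma \ref{lem:duality} we have $n \geq 1$,
and for a general linear form over $k$
the map (\ref{eq:mult}) is injective for all $t<e$.
The WLP is equivalent to $n=1$.

\subsection{Matrices of linear forms}
We use the following case of the theorem of Stanley and Watanabe:

\begin{thm}[\cite{sta80, wat87}] \label{thm:stanley}
On $k[\lambda_1, \dots, \lambda_4]/(\lambda_1^d, \dots, \lambda_4^d)$,
the multiplication by $\lambda_1+\cdots+\lambda_4$
from degree $t-1$ to degree $t$ is injective for $t \leq 2d-2$.
\end{thm}

The linearization of \cite{bh89, hub91} transfers it to $A$:

\begin{lem} \label{lem:matrix}
There are $N \geq 1$ and an $N \times N$ matrix $\Lambda$ of linear forms
such that $\Lambda \colon A_{t-1}^N \to A_t^N$ is injective for $t \leq 2d-2$.
In particular, for such $t$, every $K$-subspace $M \subset A_{K, t-1}$
satisfies $\dim R_1M \geq \dim M$.
\end{lem}
\begin{proof}
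Write $f_i=\sum_j l_j^d$ with linear forms $l_j$.
Let $\zeta$ be a primitive $d$-th root of unity.
Choose square matrices $\gamma_j$ over $k$ with $\gamma_j^d=1$
and $\gamma_j\gamma_{j'}=\zeta\gamma_{j'}\gamma_j$ for $j<j'$.
Then $\Lambda_i:=\sum_j l_j\gamma_j$ satisfies $\Lambda_i^d=f_i$.
Letting $\Lambda_1, \dots, \Lambda_4$ act on the four factors
of a tensor product, we may assume that they commute
and have a common size $N$.

Now $R^N$ is a graded module over $T=k[\lambda_1, \dots, \lambda_4]$,
with $\lambda_i$ acting as $\Lambda_i$.
It is finite and free over $k[\lambda_1^d, \dots, \lambda_4^d]$.
So it is a maximal Cohen--Macaulay $T$-module, hence free,
and its Hilbert series shows that $R^N \cong T^N$.
Thus $A^N \cong \left(T/(\lambda_1^d, \dots, \lambda_4^d)\right)^N$,
and $\Lambda=\sum \Lambda_i$ works by Theorem \ref{thm:stanley}.
The last assertion follows from $\Lambda(M^N) \subset (R_1M)^N$.
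\end{proof}

For a torsion free sheaf $G$ on $\bP^3$ we have an exact sequence
\[
0 \to G_K(-1) \xrightarrow{\ \ell \ } G_K \to p^*G \to 0.
\]
By the Riemann--Roch theorem on $H$,
the next statement bounds $\ch_2(G)$ from above
in terms of the rank and $c_1(G)$.

\begin{prop} \label{prop:ch2}
Let $G \subset E$ be a subsheaf with $H^2(H, p^*G(2d-2))=0$.
Then $\chi\left(p^*G(2d-2)\right) \leq 0$.
\end{prop}
\begin{proof}
Take $N$ as in Lemma \ref{lem:matrix},
and consider the following open conditions
on an $N \times N$ matrix $\Lambda$ of linear forms:
\begin{enumerate}
\item[(a)] $\Lambda \colon A_{2d-3}^N \to A_{2d-2}^N$ is injective;
\item[(b)] $\det \Lambda$ is nonzero, and vanishes at no associated point of $E/G$;
\item[(c)] $\Lambda \colon H^i(G(2d-3))^N \to H^i(G(2d-2))^N$
is surjective for $i=2$ and injective for $i=3$.
\end{enumerate}
Lemma \ref{lem:matrix} provides a matrix satisfying (a).
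A general linear form times the identity satisfies (b) and (c).
Hence a general $\Lambda$ satisfies all three.

Put $\mcU=\coker\left(\Lambda \colon \mcO(-1)^N \to \mcO^N\right)$,
a sheaf supported on a surface.
By (a) and (\ref{eq:koszul}) we have $H^0(E \otimes \mcU(2d-2))=0$.
By (b), $G \otimes \mcU$ is a subsheaf of $E \otimes \mcU$,
so $H^0(G \otimes \mcU(2d-2))=0$.
By (c) we have $H^2(G \otimes \mcU(2d-2))=0$. Therefore
\[
N\chi\left(p^*G(2d-2)\right)=\chi\left(G \otimes \mcU(2d-2)\right) \leq 0.
\qedhere
\]
\end{proof}

\section{Derivatives of a syzygy} \label{sec:diff}
From now on we assume $n \geq 2$, that is, $e \leq 2d-2$,
and we fix a nonzero element $s \in Z_e$.

\subsection{The operators}
Put $\partial_i=\partial/\partial y_i$ and
\[
\theta_{ij}:=x_i\partial_j-x_j\partial_i.
\]
These are commuting $R$-linear derivations of $R_K$.
They raise the degree by one, they kill $\ell$, and they satisfy
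\begin{equation} \label{eq:euler}
x_i\theta_{jl}+x_j\theta_{li}+x_l\theta_{ij}=0.
\end{equation}
Hence they act on $S$, $Z$ and $A_K$, and commute with $\alpha$.
We call a submodule {\it $\theta$-stable}
if it is preserved by all the $\theta_{ij}$.

They have the following local description.
Let $\mcB$ be the quotient of the sheaf $\mcO_{\bP^3}[y_1, \dots, y_4]$
by the equation $\ell=0$.
On the chart $U=\{x_4 \neq 0\}$ we can eliminate $y_4$, so that
\[
\mcB(U)=\mcO(U)[y_1, y_2, y_3].
\]
On this ring $\theta_{4i}/x_4$ acts as $\partial/\partial y_i$ for $i=1, 2, 3$,
and the other $\theta_{ij}/x_4$ are $\mcO(U)$-linear combinations of these.
The coordinate ring of $p^{-1}(U)$ is a localization of $\mcB(U)$.
The other charts are similar.
In particular $p$ is flat, and the elements of the fraction field of $S$
killed by all $\theta_{ij}$ are those of $k(x_1, \dots, x_4)$.

By flatness, $p$ sends the generic point $\eta$ of an ir reducible curve in $H$
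either to the generic point of $\bP^3$
or to the generic point of a surface $\Sigma$.
We call the curve {\it moving} in the first case and {\it fixed} in the second.
For a fixed curve, $\mcO_{H, \eta}$ is the localization
of $\mcO_{\bP^3, \Sigma}[y_1, y_2, y_3]$
at the prime generated by a local equation of $\Sigma$.

\subsection{The sheaf generated by the derivatives}
\begin{lem} \label{lem:G}
There is a reflexive subsheaf $G \subset E$ of rank $r \in \{2, 3\}$ such that
\[
\mcG:=p^*G, \qquad Y:=\bigoplus_t H^0(H, \mcG(t)) \subset Z
\]
have the following properties:
\begin{enumerate}
\item $Y$ is $\theta$-stable and contains $s$.
\item Every $\theta$-stable graded submodule of $Y$ containing $s$
generates $\mcG$ outside a finite set.
\item Let $\eta$ be the generic point of $H$ or of a fixed curve.
For $i \geq 0$, the image of $Y_{e+i}$ spans a subspace of dimension
at least $\min\{i+1, r\}$ in the fiber of $\mcG(e+i)$ at $\eta$.
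\item $\chi(\mcG(2d-2)) \leq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
After clearing denominators, $s$ is a section of $E(e) \otimes \mcB$.
As $\mcB$ is locally free, there is a smallest subsheaf $G_0 \subset E$
such that $s$ is a section of $G_0(e) \otimes \mcB$.
On the chart $U$, it is generated by the coefficients of $s$,
regarded as a polynomial in $y_1, y_2, y_3$.
Let $G \subset E$ be the reflexive hull of $G_0$, and let $r$ be its rank.
Property (1) is clear from the local description.

In characteristic zero, a polynomial together with all its derivatives
generates the same module over the polynomial ring as its coefficients do.
So $s$ and its derivatives generate $p^*G_0$.
Since $G/G_0$ is supported in codimension at least two, this proves (2).

For (3), consider the span of the derivatives of $s$ of order at most $i$
in the fiber at $\eta$.
The derivations act on this fiber,
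because they preserve the maximal ideal of $\mcO_{H, \eta}$.
So the spans increase strictly with $i$ until they contain all the derivatives,
and then they fill the fiber.

If $r=1$, then $G \cong \mcO(-a)$,
where $a \leq e<2d$ because $\mcG(e)$ has a nonzero section.
This contradicts (\ref{eq:koszul}), so $r \geq 2$.
Finally, $e+2 \leq 2d$, so (3) shows that $\mcG(2d)$
is generically generated by its sections.
Hence there is no nonzero map $\mcG \to \mcO_H(-2d-1)$,
and $H^2(\mcG(2d-2))=0$ by Serre duality.
Now (4) follows from Proposition \ref{prop:ch2}.
\end{proof}

\subsection{New generators}
Let $a_t:=\dim Y_t/S_1Y_{t-1}$ be the number of
minimal generators of $Y$ in degree $t$,
and let $r_j$ be the rank of $Y^{\leq j}$.
By Lemma \ref{lem:G} (3), we have
\begin{equation} \label{eq:ranks}
r_e \geq 1, \qquad r_{e+1} \geq 2, \qquad r_j=r \ \ (j \geq e+2).
\end{equation}
Note that $\theta_{il}(Y^{\leq j}) \subset Y^{\leq j+1}$ for all $i, l$.

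\begin{lem} \label{lem:nogap}
For $e \leq j \leq 2d-2$, the module $Y^{\leq j}$ is not $\theta$-stable.
In particular, $a_t \geq 1$ for $e \leq t \leq 2d-1$.
\end{lem}
\begin{proof}
Assume that $Y^{\leq j}$ is $\theta$-stable.
Then $V:=\alpha(Y_j)$ is a nonzero subspace of $A_{K, j-1}$
with $\ell V=0$ and $\theta_{il}V \subset R_1V$ for all $i, l$.
Let $M^{(q)} \subset A_{K, j-1}$ be the $K$-span of the $\partial^\beta v$
with $v \in V$ and $|\beta| \leq q$.
Put $M^{(-1)}=0$ and $M=\bigcup_q M^{(q)}$. We claim that
\begin{equation} \label{eq:shrunk}
R_1M^{(q)} \subset \ell M+R_1M^{(q-1)} \qquad (q \geq 0).
\end{equation}

Take $v \in V$ and a multi-index $\beta$ with $|\beta|=q+1$.
For each $i$ with $\beta_i>0$, put $w_i=x_i\partial^{\beta-\epsilon_i}v$,
where $\epsilon_i$ is the $i$-th unit vector.
Applying $\partial^\beta$ to $\ell v=0$, we get
\[
\sum_i \beta_iw_i=-\ell\,\partial^\beta v \in \ell M.
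\]
On the other hand, for $i \neq l$ we have
\[
w_i-w_l=\partial^{\beta-\epsilon_i-\epsilon_l}(\theta_{il}v) \in R_1M^{(q-1)}.
\]
Hence $(q+1)w_i \in \ell M+R_1M^{(q-1)}$, which proves (\ref{eq:shrunk}).

By induction, $R_1M \subset \ell M$.
Since $\ell$ kills $V$, we get $\dim R_1M<\dim M$,
contradicting Lemma \ref{lem:matrix}.
\end{proof}

A single new generator is of a very special form:

\begin{lem} \label{lem:chain}
Let $j \geq e$. Assume that $a_{j+1}=1$
and that $Y^{\leq j}$ is not $\theta$-stable.
Then there are graded submodules
\[
Y^{\leq j}=P^0 \subset P^1=Y^{\leq j+1} \subset P^2 \subset \cdots \subset Y
\]
with $\theta$-stable union, a nonzero $w \in S_1$,
and surjections of graded $S$-modules
\[
(S/wS)(-j-1) \to P^1/P^0, \qquad
(P^i/P^{i-1})(-1) \to P^{i+1}/P^i \quad (i \geq 1).
\]
\end{lem}
\begin{proof}
After renumbering the variables, there is $v \in Y_j$
such that $\theta:=\theta_{12}$ satisfies $\theta v \notin P^0$.
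Put $P^i=P^0+S\theta v+\cdots+S\theta^iv$.
Then $P^1=Y^{\leq j+1}$.
By the Leibniz rule, $\theta$ maps $P^i$ into $P^{i+1}$
and induces the required $S$-linear surjections between the quotients.
For any of our operators $\theta'$, we have $\theta'P^0 \subset P^1$ and
\[
\theta'\theta^iv=\theta^i\theta'v \in \theta^iP^1 \subset P^{i+1},
\]
so the union is $\theta$-stable.

Write $\theta_{23}v \equiv \lambda\theta v$
and $\theta_{31}v \equiv \lambda'\theta v$ modulo $P^0$,
with $\lambda, \lambda' \in K$.
By (\ref{eq:euler}), the form $w=\lambda x_1+\lambda'x_2+x_3$ kills $P^1/P^0$.
It is nonzero, since $x_1, x_2, x_3$ is a basis of $S_1$.
\end{proof}

\begin{lem} \label{lem:two}
If $j \geq e$ and $r_j<r$, then $a_{j+1} \geq 2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:G} (2), the module $Y^{\leq j}$ is not $\theta$-stable,
so $a_{j+1} \geq 1$.
If $a_{j+1}=1$, then $r_{j+1}=r_j$ by Lemma \ref{lem:chain}.
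The preimage in $Y$ of the torsion submodule of $Y/Y^{\leq j}$
is then $\theta$-stable of rank $r_j$,
which again contradicts Lemma \ref{lem:G} (2).
\end{proof}

\section{Estimates for the Hilbert function} \label{sec:hilb}
We consider the Hilbert function of $Y$ and its differences:
\[
h(t):=\dim Y_t, \qquad m(t):=h(t)-h(t-1), \qquad c(t):=m(t)-m(t-1).
\]
The module $Y$ has depth at least two, so its minimal free resolution is
\[
0 \to \bigoplus_t S(-t)^{b_t} \to \bigoplus_t S(-t)^{a_t} \to Y \to 0.
\]
By minimality, the relations of degree at most $j+1$
involve only the generators of degree at most $j$. So we can define
\[
Y^{(j)}:=\coker\Bigl(\bigoplus_{t \leq j+1} S(-t)^{b_t}
\hookrightarrow \bigoplus_{t \leq j} S(-t)^{a_t}\Bigr).
\]
This module surjects onto $Y^{\leq j}$. Its rank $\rho_j$ satisfies
\begin{equation} \label{eq:rho}
c(j+1)=\rho_j+a_{j+1}, \qquad \rho_j \geq r_j.
\end{equation}

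Let $\mcF_j \subset \mcG$ be the sheaf associated with $Y^{\leq j}$.
Choose a line $L=\{\ell'=0\} \subset H$ containing no associated point
of $p^*E/\mcG$ or of the finitely many sheaves $\mcG/\mcF_j$.
Then $\mcF_j|_L \subset \mcG|_L \subset p^*E|_L$.
We write $\overline{Y}=Y/\ell'Y$.
The space $\overline{Y}_t$ has dimension $m(t)$,
and embeds into $H^0(\mcG|_L(t))$.

\subsection{The degrees below $2d$}
\begin{lem} \label{lem:below}
We have $m(2d-1) \leq d$ and
\[
c(e) \geq 1, \qquad c(e+1) \geq 3, \qquad
c(t) \geq r+1 \quad (e+2 \leq t \leq 2d-1).
\]
\end{lem}
\begin{proof}
The injection $\overline{Y}_t \to H^0(p^*E|_L(t))$
factors through $Z_t/\ell'Z_{t-1}$.
So the first inequality follows from Lemma \ref{lem:duality}.

Let $e<t \leq 2d-1$.
If $r_{t-1}=r$, then $c(t) \geq r+1$
by (\ref{eq:rho}) and Lemma \ref{lem:nogap}.
Otherwise $c(t) \geq r_{t-1}+2$ by Lemma \ref{lem:two}.
We conclude by (\ref{eq:ranks}).
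\end{proof}

\begin{lem} \label{lem:line}
Assume that $\rho_j=r_j$. Then for all $i \geq 0$ we have
\[
S_i\overline{Y}_j=H^0\left(\mcF_j|_L(j+i)\right),
\]
and this space has dimension $m(j)+r_ji$. Moreover, for all $q \geq 0$,
\[
\chi\left(\mcF_j(j+q)\right)=h(j)+\sum_{i=1}^{q}\left(m(j)+r_ji\right).
\]
\end{lem}
\begin{proof}
Let $\mathcal{M}$ be the kernel of the surjection
$\overline{Y}_j \otimes \mcO_L \to \mcF_j|_L(j)$.
It has rank $m(j)-r_j$ and no nonzero section.
By (\ref{eq:rho}), the dimension of $S_1\overline{Y}_j$
is $m(j+1)-a_{j+1}=m(j)+r_j$.
Hence $h^0(\mathcal{M}(1))=m(j)-r_j$,
and $\mathcal{M}$ is a direct sum of copies of $\mcO_L(-1)$.
This gives the first assertion.

It follows that $\dim (Y^{\leq j})_{j+q}$ is at least
$h(j)+\sum_{i=1}^{q}(m(j)+r_ji)$.
By the definition of $Y^{(j)}$, this number equals $\dim (Y^{(j)})_{j+q}$,
so it is also an upper bound.
Being a polynomial in $q$, it is the Hilbert polynomial of $\mcF_j(j)$.
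\end{proof}

\subsection{The degrees from $2d$ on}
We put
\begin{equation} \label{eq:mu}
\mu:=2dr+c_1(G)-m(2d-1).
\end{equation}

\begin{prop} \label{prop:tail}
We have $\mu \geq n-1$.
\end{prop}
\begin{proof}
Put $\varepsilon_i=c(2d-1+i)-r$ for $i \geq 1$.
For large $t$ we have $h(t)=\chi(\mcG(t))$ and $m(t)=r(t+1)+c_1(G)$.
Summing the differences, we obtain
\[
\mu=\sum_{i \geq 1}\varepsilon_i, \qquad
h(2d-2)-\chi(\mcG(2d-2))=\sum_{i \geq 1}i\varepsilon_i.
\]

We claim that $\varepsilon_i \geq 0$,
and that if $\varepsilon_i=0$, then all later terms vanish.
Put $j=2d-2+i$, so that $j \geq e+1$.
If $r_j<r$, then $c(j+1) \geq 4>r$
by (\ref{eq:ranks}), (\ref{eq:rho}) and Lemma \ref{lem:two}.
If $r_j=r$, then $c(j+1) \geq r$,
and equality implies $a_{j+1}=0$ and $\rho_j=r$.
In that case $Y^{\leq j}$ is $\theta$-stable,
so $\mcF_j|_L=\mcG|_L$ by Lemma \ref{lem:G} (2).
Lemma \ref{lem:line} then gives $\overline{Y}_t=H^0(\mcG|_L(t))$
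and $m(t)=m(j)+r(t-j)$ for all $t \geq j$. This proves the claim.

The claim implies $\sum i\varepsilon_i \leq 1+2+\cdots+\mu$.
The multiples of $s$ give $h(2d-2) \geq \dim S_{n-2}$.
Using Lemma \ref{lem:G} (4), we conclude that
\[
\binom{n}{2} \leq h(2d-2) \leq \sum_{i \geq 1}i\varepsilon_i
\leq \binom{\mu+1}{2}. \qedhere
\]
\end{proof}

\section{The bound on the initial degree} \label{sec:proof}
In this section we prove the following numerical form of the main result:

\begin{thm} \label{thm:defect}
We have $d \geq \max\{4n-4, \ 5n-8\}$.
\end{thm}

This is trivial for $n=1$.
So we keep the assumption $n \geq 2$,
and treat the two values of $r$ in turn.

\subsection{Rank three}
\begin{lem} \label{lem:divisor}
Assume that $r=3$, and that $\rho_j=3$ for some $j$ with $e+3 \leq j \leq 2d-2$.
Then $c_1(G) \leq -5d$.
\end{lem}
\begin{proof}
Let $C_i=\wedge^i\left(S(-d)^4\right)$ be the terms of the Koszul complex
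of the $f_i$ over $S$, and let $\iota$ be its differential.
The four forms generate an ideal of depth three,
so the homology vanishes at $C_2$ and $C_3$.
Also $C_4=S(-4d)$ is zero in degrees less than $4d$.
Hence for homogeneous $v, v' \in Y$ with $\deg v+\deg v'<4d$,
there is a unique $u(v, v') \in C_3$ of degree $\deg v+\deg v'$ with
\[
\iota\left(u(v, v')\right)=v \wedge v'.
\]
By uniqueness, $u$ is alternating and $S$-bilinear,
and satisfies the Leibniz rule for the operators $\theta_{il}$,
as long as the total degree stays below $4d$.

{\it Step 1: the values of $u$ lie in a hyperplane defined over $k(x)$.}
Since $2j+1<4d$, the map $u$ respects the relations defining $Y^{(j)}$.
So it induces an $S$-linear map $\wedge^2Y^{(j)} \to C_3$.
Let $\Pi$ be the span of its image over the fraction field of $S$.
As $\rho_j=3$, we have $\dim \Pi \leq 3$.
As $r_j=3$, we have $\dim \iota(\Pi)=3$.
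Thus $\Pi$ is a hyperplane on which $\iota$ is injective.

By (\ref{eq:ranks}) we have $r_{j-1}=3$,
so $\Pi$ is spanned by the $u(v, v')$ with $v, v' \in Y_{j-1}$.
By the Leibniz rule, $\Pi$ is preserved by all $\theta_{il}$.
Normalize an equation of $\Pi$ so that one coefficient is $1$.
Then all its coefficients are killed by the $\theta_{il}$,
and so lie in $k(x_1, \dots, x_4)$.
Clearing denominators, we can write
\[
\Pi=\{u \colon \varphi \wedge u=0\},
\]
where $\varphi=(\varphi_1, \dots, \varphi_4)$ consists of
forms in $R$ of the same degree without a common factor.
Put $g=\iota(\varphi)=\sum \varphi_if_i \in R$.
Since $\Pi$ does not contain $\iota(C_4)$, we have $g \neq 0$.
In particular $\deg g \geq d$.
Applying $\iota$ to $\varphi \wedge u(v, v')=0$, we get
\begin{equation} \label{eq:wedge}
\varphi \wedge v \wedge v'=g \cdot u(v, v') \qquad (v, v' \in Y_j).
\end{equation}

{\it Step 2: the quotient $E/G$ along the divisor of $g$.}
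Let $\Sigma$ be a component of this divisor, of multiplicity $\nu$.
Let $\eta$ be the generic point of the corresponding fixed curve,
and put $O=\mcO_{H, \eta}$.
After trivializing $\mcO(1)$, the stalk $E_\eta$ of $p^*E$
is the kernel of the surjection $\iota \colon O^4 \to O$.
Choose $z \in O^4$ with $\iota(z)=1$, and put $\psi=\varphi-gz \in E_\eta$.
Some entry of $\varphi$ is a unit of $O$, while $g$ is not.
Hence $E_\eta/O\psi$ is free of rank two.

By Lemma \ref{lem:G} (3) and Nakayama's lemma, $Y_j$ generates $\mcG_\eta$.
By (\ref{eq:wedge}), the images in $E_\eta/O\psi$
of any two elements of $Y_j$ have determinant divisible by $g$.
So $E_\eta/(\mcG_\eta+O\psi)$ has length at least $\nu$.
Therefore $E/G$ has length at least $\nu$ at the generic point of $\Sigma$.
Summing over $\Sigma$, we obtain $c_1(G) \leq -4d-\deg g \leq -5d$.
\end{proof}

\begin{prop} \label{prop:rank3}
If $r=3$, then $d \geq \max\{4n-4, \ 5n-8\}$.
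\end{prop}
\begin{proof}
By Lemma \ref{lem:below}, we have
\begin{equation} \label{eq:four}
d \geq m(2d-1)=\sum_{t=e}^{2d-1}c(t) \geq 1+3+4(n-2)=4n-4.
\end{equation}
If $c_1(G) \leq -5d$, then (\ref{eq:mu}) and Proposition \ref{prop:tail} give
\[
d \geq m(2d-1)+\mu \geq 5n-5.
\]
Otherwise $\rho_j \geq 4$ for $e+3 \leq j \leq 2d-2$,
by Lemma \ref{lem:divisor}.
Then $c(t) \geq 5$ for $e+4 \leq t \leq 2d-1$,
by (\ref{eq:rho}) and Lemma \ref{lem:nogap}.
This improves the bound (\ref{eq:four}) by $\max\{0, n-4\}$.
\end{proof}

\subsection{Rank two}
We need an elementary estimate for torsion sheaves.
For a sheaf of dimension at most one on $H$,
we call the coefficient of $t$ in its Hilbert polynomial its {\it multiplicity}.

\begin{lem} \label{lem:torsion}
Let $\mcT$ be a sheaf on $H$ of dimension at most one and multiplicity $\nu$.
If $\mcT(b)$ is generated by global sections outside a finite set, then
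\[
\chi(\mcT) \geq \frac{\nu(3-\nu)}{2}-b\nu.
\]
\end{lem}
\begin{proof}
After twisting we may assume $b=0$.
Adding one section at a time, we get a filtration of $\mcT$
whose factors are structure sheaves of proper subschemes of $H$,
together with one sheaf of finite length.
A subscheme whose divisorial part has degree $\nu_i$
has Euler characteristic at least $\nu_i(3-\nu_i)/2$.
It remains to use $\sum \nu_i=\nu$ and $\sum \nu_i^2 \leq \nu^2$.
\end{proof}

\begin{prop} \label{prop:rank2}
If $r=2$, then $d \geq 5n-5$.
\end{prop}
\begin{proof}
Write $c_1(G)=-3d-\kappa$.
There is a nonzero map $\det G \to \wedge^2E$,
so $\kappa \geq 0$ by (\ref{eq:koszul}).
The equation (\ref{eq:mu}) becomes
\begin{equation} \label{eq:d2}
d=m(2d-1)+\mu+\kappa.
\end{equation}
If $c(t) \geq 4$ for all $e+2 \leq t \leq 2d-1$,
then $m(2d-1) \geq 4n-4$, and we are done by Proposition \ref{prop:tail}.
So assume that $c(j+1)=3$ for some $e+1 \leq j \leq 2d-2$.
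By (\ref{eq:ranks}), (\ref{eq:rho}) and Lemma \ref{lem:nogap},
we have $\rho_j=r_j=2$ and $a_{j+1}=1$.
Hence Lemmas \ref{lem:chain} and \ref{lem:line} apply.

Put $q=2d-2-j$, and define
\[
m':=m(j)+3(q+1), \qquad h':=h(j)+\sum_{i=1}^q\left(m(j)+3i\right).
\]
By Lemma \ref{lem:below}, we have
\begin{equation} \label{eq:primes}
3n-2 \leq m' \leq m(2d-1), \qquad
h' \geq \sum_{i=0}^{n-2}(1+3i) \geq (n-1)^2.
\end{equation}
We also put $\mu':=d-\kappa-m'$, which is nonnegative by (\ref{eq:d2}).

{\it Step 1: a filtration of $\mcG$.}
Let $\mcP^i \subset \mcG$ be the sheaves associated with
the modules $P^i$ of Lemma \ref{lem:chain},
and let $D$ be the line $w=0$.
Each $\mcP^i/\mcP^{i-1}$ is either $\mcO_D(-j-i)$ or of finite length,
and in the latter case all later quotients have finite length.
By Lemma \ref{lem:G} (2), the sheaf $\mcG/\mcP^i$ has finite length for large $i$.
By Lemma \ref{lem:line}, the multiplicity of $\mcG/\mcP^0$ is
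\[
(d-\kappa)-\left(m(j)+2(q+1)\right)=q+1+\mu'.
\]
Therefore $\mcP^i/\mcP^{i-1} \cong \mcO_D(-j-i)$ for $1 \leq i \leq q+1+\mu'$.

Let $a$ be an integer with $0 \leq a \leq \mu'$, and put $\mcP=\mcP^{q+1+a}$.
Then $\mcG/\mcP$ has multiplicity $\nu:=\mu'-a$,
and Lemma \ref{lem:line} gives
\begin{equation} \label{eq:chiP}
\chi(\mcP(2d-2))
=\chi(\mcF_j(2d-2))+\sum_{i=1}^{q+1+a}(q+1-i)
=h'-\binom{a+1}{2}.
\end{equation}

{\it Step 2: the quotient $\mcG/\mcP$.}
The dual of the inclusion $G \subset \mcO(-d)^4$ is generically surjective.
As $G$ is reflexive of rank two, we have $G^\vee(-d) \cong G(2d+\kappa)$.
Hence the global sections of $G(2d+\kappa)$
generate it at the generic point of $\bP^3$.
Their pullbacks generate $\mcG(2d+\kappa)$
at the generic point of every moving curve.
Along the fixed curves, $\mcG(2d+\kappa)$ is generically generated
by global sections by Lemma \ref{lem:G} (3).
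So it is generated by global sections outside a finite set.
Lemma \ref{lem:torsion} with $b=\kappa+2$ now gives
\begin{equation} \label{eq:chiT}
\chi\left((\mcG/\mcP)(2d-2)\right) \geq -\binom{\nu+1}{2}-\kappa\nu.
\end{equation}

{\it Step 3: conclusion.}
Adding (\ref{eq:chiP}) and (\ref{eq:chiT}),
and using Lemma \ref{lem:G} (4), we get
\[
h' \leq \binom{a+1}{2}+\binom{\nu+1}{2}+\kappa\nu.
\]
Put $x=\mu'+\kappa=d-m'$.
If $\mu' \geq \lceil x/2 \rceil$, we take $a=\lceil x/2 \rceil$.
Then $\nu+\kappa=\lfloor x/2 \rfloor$, and
\[
h' \leq \binom{a+1}{2}+\binom{\nu+\kappa+1}{2} \leq \frac{(x+1)^2}{4}.
\]
Otherwise we take $a=\mu'$, so that $\nu=0$,
and the bound $h' \leq (x+1)^2/4$ holds again.
By (\ref{eq:primes}) we obtain $x \geq 2n-3$, and hence
\[
d=m'+x \geq (3n-2)+(2n-3)=5n-5. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:defect} and \ref{thm:main}]
Propositions \ref{prop:rank3} and \ref{prop:rank2} prove Theorem \ref{thm:defect}.
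Since $e=2d-n$, that theorem says $e \geq \tau$.
So (\ref{eq:mult}) is injective for $t<\tau$ and a general linear form.
By Gorenstein duality, the map (\ref{eq:mult}) for $t$
is dual to the one for $4d-3-t$, which gives the surjectivity.
\end{proof}

\end{document}
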